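\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hn}{H}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
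\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\chE}{\widehat{\mathcal{E}}}
\newcommand{\chW}{\widehat{\mathcal{W}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\title{A microlocal Beilinson theorem for holonomic DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a point of a complex symplectic manifold, we prove that the bounded derived category of germs of holonomic DQ-modules is equivalent to the category of bounded complexes with holonomic cohomology. We prove the same for formal microdifferential modules on a contact manifold. The modules may be irregular and their supports arbitrarily singular. As an application, we show that the local derived category, and not only its heart, is determined by modules defined outside codimension three.
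\end{abstract}

\section{Introduction}

We establish a microlocal counterpart of Beilinson's theorem \cite{Bei} on the derived category of holonomic $\mathcal D$-modules. Let $A^{loc}$ be a stalk of the $\hbar$-localized deformation quantization $\chW$ of a complex symplectic manifold, or a stalk of the ring $\chE$ of formal microdifferential operators on a complex contact manifold. We show that the natural functor
\[
\Db(\Mod_\hol(A^{loc}))\longrightarrow \Db_\hol(A^{loc})
\]
is an equivalence (Theorem \ref{thm:main}). In particular, every local $\Ext$-class of degree $k\geq1$ between holonomic modules is a product of $k$ classes of degree one between holonomic modules. This yields a derived form of the codimension three theorem (Theorem \ref{thm:codimderived}).

Holonomic modules form an abelian stack on any complex contact or symplectic manifold \cite{Kas,PS}, and several strong results describe this stack. Kashiwara and Vilonen \cite{KV} proved that a holonomic microdifferential module with a lattice extends uniquely across a subset of codimension three in its support. Petit proved the analogue for DQ-modules \cite{Pet1}, and related the two settings \cite{Pet2} by means of the Frobenius actions of Kashiwara and Rouquier \cite{KR}. C\^ot\'e, Kuo, Nadler and Shende \cite{CKNS} identified regular holonomic microdifferential modules with perverse microsheaves.

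These statements concern abelian categories. Many invariants of interest are derived, the first of them being the perverse sheaf $\R\cH om(\cM,\cN)$ of \cite[Theorem 7.2.3]{KS}. This complex can be concentrated at a single point, which has large codimension in the supports of $\cM$ and $\cN$. One is thus led to ask whether the abelian category knows the derived one. The same issue arises in the introduction of \cite{CKNS}, in the comparison with Fukaya categories. If the support is fixed, the answer is negative, both globally (loc.\ cit.) and locally (\S\ref{sec:example}). For algebraic $\mathcal D$-modules with no condition on the characteristic variety, Beilinson gave a positive answer. His proof uses direct images by affine open embeddings and an induction on the dimension of the support. It does not transpose directly to DQ-modules, since all nonzero holonomic DQ-modules have supports of the same dimension.

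In this paper, we use a tensor structure instead. A germ of holonomic module in generic position is a projective module over $\cO[[\hbar]][\hbar^{-1}]$ with a flat connection, however singular its support is (Proposition \ref{prop:micro}). It is therefore dualizable, and the problem reduces to extensions of the trivial connection. The main step is a finiteness theorem of Bertini type: for a suitable projection with one-dimensional fibers, the relative de Rham cohomology of a germ of such a connection is again such a connection (Theorem \ref{thm:bertini}). An induction on the dimension then shows that all higher de Rham classes are effaceable (Theorem \ref{thm:efface}), and the equivalence follows. In the symplectic case, the proof also identifies the local $\Ext$-groups with the cohomology of an affine group scheme (Corollary \ref{cor:group}). We work out the example of a transverse intersection and end with the application to the codimension three theorem.

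Several ideas are borrowed. The induction along fibrations in curves is the one that Beilinson applies at the generic point. Deducing a $K(\pi,1)$ property from a Bertini theorem is the strategy of Achinger \cite{Ach} in positive characteristic. For curves, de Rham and Tannakian cohomology are compared in \cite{EH}. Generic position is due to Kashiwara and Kawai \cite{KK}, and the passage from microdifferential modules to connections is classical (see \cite{Pham}). The $\mathcal D$-module $\cG$ of \S\ref{sec:good} is a form of the specialization along a Lagrangian used in \cite[Chapter 7]{KS}, and Lemma \ref{lem:disc} is a special case of the finiteness theorem of Houzel and Schapira \cite{HS}.

Our results are local and concern the formal rings $\chW$ and $\chE$. We do not treat convergent microdifferential operators, and we do not claim that the auxiliary modules can be chosen regular when the given ones are.

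\section{Preliminaries on DQ-modules}

We set $\C^\hbar=\C[[\hbar]]$ and $\C^{\hbar,loc}=\C((\hbar))$. For a complex manifold $B$, we set $\cO_B^\hbar=\cO_B[[\hbar]]$. If $\hbar$ acts on a module $L$, we write $\overline L=L/\hbar L$.

The sheaves $\cO_B$ and $\cO^\hbar_B$ are Noetherian \cite[Theorem 1.2.5]{KS}. This means that they are coherent, that their stalks are Noetherian, and that increasing sequences of coherent submodules of a coherent module are locally stationary. We shall use the following criterion.

\begin{theorem}[Kashiwara--Schapira]\label{thm:KS}
Let $q\colon B\to B'$ be a holomorphic map. Let $\cC$ be a bounded complex whose terms are coherent $\cO^\hbar_B$-modules without $\hbar$-torsion and whose differentials are $q^{-1}\cO^\hbar_{B'}$-linear. If $\R q_*\overline\cC$ has $\cO_{B'}$-coherent cohomology, then $\R q_*\cC$ has $\cO^\hbar_{B'}$-coherent cohomology.
\end{theorem}

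Indeed, $\cC$ is cohomologically complete by \cite[Theorem 1.6.1]{KS}, hence so is $\R q_*\cC$ by \cite[Proposition 1.5.12]{KS}, and \cite[Theorem 1.6.4]{KS} applies.

\subsection{The local models}

We treat two cases in parallel. In both, $x=(x_1,\dots,x_n)$ and $u=(u_1,\dots,u_n)$.

\begin{enumerate}[(a)]
\item In the \emph{symplectic case}, $X=T^*\C^n$ has coordinates $(x,u)$ and $\cA=\chW_X(0)$. The parameter $\hbar$ is central and $[u_i,x_j]=\hbar\delta_{ij}$. We set $v=u$.
\item In the \emph{contact case}, $X$ is the chart $\{\tau\neq0\}$ of $P^*(\C^n\times\C)$, with coordinates $(x,u,t)$, where $u=\xi/\tau$, and contact form $dt+u\,dx$. We take $\cA=\chE_X(0)$, $\hbar=\partial_t^{-1}$ and $u_i=\hbar\partial_{x_i}$, so that $[t,\hbar]=\hbar^2$. We set $v=(u,t)$.
\end{enumerate}

In both cases $\cA$ is a Noetherian sheaf, $\hbar$ is not a zero divisor, $\hbar\cA=\cA\hbar$ and $\cA/\hbar\cA=\cO_X$. Moreover, $\hbar$ lies in the Jacobson radical of every stalk (see \cite{KS,SKK,Sch}). If $L$ is a finitely generated module over a stalk and has no $\hbar$-torsion, then $N=\bigcap_k\hbar^kL$ satisfies $\hbar N=N$. By Nakayama's lemma,
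\begin{equation}\label{eq:sep}
\textstyle\bigcap_k\hbar^kL=0.
\end{equation}

\begin{notation}
\begin{enumerate}[(i)]
\item We denote by $\pi\colon X\to\C^n$ the projection $(x,v)\mapsto x$, and we set $F=\pi^{-1}(0)$.
\item We set $\cA^{loc}=\cA[\hbar^{-1}]$. The stalks at $a\in F$ are denoted by $A_a$ and $A_a^{loc}$. We omit the index when $a=0$.
\item A coherent $\cA^{loc}$-module is holonomic if its support has dimension at most $n$. The support is then Lagrangian (Legendrian in the contact case). Stalks at $0$ of holonomic modules form a Serre subcategory $\Mod_\hol(A^{loc})$ of $\Mod(A^{loc})$.
\item We denote by $\Mod_{\hol,\pi}(A^{loc})$ the full subcategory of holonomic modules whose support, as a germ at $0$, meets $F$ at most in $0$.
\end{enumerate}
\end{notation}

Every quantization of a symplectic or contact manifold, in the sense of \cite{KS} or \cite{Kas}, is locally given by these models. Moreover, a germ of symplectic or contact transformation fixing $0$ lifts to an automorphism of $A$ (see \cite[\S6.1]{KS} and \cite{SKK}).

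\begin{lemma}\label{lem:generic}
Finitely many holonomic $A^{loc}$-modules can be brought simultaneously into $\Mod_{\hol,\pi}(A^{loc})$ by such an automorphism.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the union of the supports. In the symplectic case, the projectivized tangent cone of $\Lambda$ at $0$ has dimension at most $n-1$ in $\mathbb P^{2n-1}$. The group $\mathrm{Sp}_{2n}(\C)$ acts transitively on $\mathbb P^{2n-1}$. Hence a general translate of this set misses $\mathbb P(F)\simeq\mathbb P^{n-1}$, and the corresponding translate of $\Lambda$ meets $F$ only at $0$.

In the contact case, $\Lambda$ does not contain the $t$-axis, which is not isotropic. So the projection of $\Lambda$ to the $(x,u)$-space is finite near $0$, and we choose $g\in\mathrm{Sp}_{2n}(\C)$ for its image as above. We have $g^*(u\,dx)=u\,dx+dS$ for a quadratic form $S$. The contact transformation $(x,u,t)\mapsto(g(x,u),t-S(x,u))$ has the required property.
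\end{proof}

\subsection{Effaceable classes}

\begin{definition}
Let $D$ be a ring, $\cB$ a Serre subcategory of $\Mod(D)$, and $M,N\in\cB$. A class $\xi\in\Ext^k_D(M,N)$ is \emph{effaceable in $\cB$} if there is an epimorphism $M'\to M$ in $\cB$ such that the image of $\xi$ in $\Ext^k_D(M',N)$ is zero.
\end{definition}

A class of degree one is effaced by the extension that it defines. The following criterion is standard (see \cite[3.1.16]{BBD}).

\begin{lemma}\label{lem:BBD}
Suppose that every class of positive degree between objects of $\cB$ is effaceable in $\cB$. Then $\Db(\cB)\to\Db_\cB(D)$ is an equivalence, where $\Db_\cB(D)\subset\Db(D)$ is the full subcategory of complexes with cohomology in $\cB$.
\end{lemma}

\section{Connections depending on a formal parameter}

We set $\cO_0=\cO_{\C^n,0}$, $R_n(0)=\cO^\hbar_{\C^n,0}$ and $R_n=R_n(0)[\hbar^{-1}]$. Thus the coefficients of a series in $R_n$ are holomorphic on a common neighborhood of $0$.

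Let $\bD_n$ be the ring of differential polynomials over $R_n$ in the commuting derivations $\partial_i=\partial/\partial x_i$, to which we add $t=\hbar^2\partial/\partial\hbar$ in the contact case. We set $u_i=\hbar\partial_i$ and let $\bD_n(0)$ be the subring generated by $R_n(0)$ and the components of $v$. It is an iterated Ore extension of $R_n(0)$, hence Noetherian. We have
\[
\bD_n(0)/\hbar\bD_n(0)=\cO_0[v],\qquad \bD_n=\bD_n(0)[\hbar^{-1}],
\]
and there is a natural morphism of rings $\bD_n(0)\to A_a$ for each $a\in F$. The rings $\bD_n$ and $\bD_n(0)$ do not depend on the choice of local coordinates on $(\C^n,0)$.

\begin{definition}
A \emph{lattice} of a $\bD_n$-module $V$ is a $\bD_n(0)$-submodule $L$ which is finitely generated over $R_n(0)$ and satisfies $L[\hbar^{-1}]=V$. An \emph{$\hbar$-connection} is a $\bD_n$-module which has a lattice. We denote by $\Conn_n$ the full subcategory of $\hbar$-connections.
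\end{definition}

For a $\bD_n$-module $V$, let $\DR_n(V)$ be the Koszul complex, starting in degree $0$, of the operators $\partial_1,\dots,\partial_n$, together with $t$ in the contact case.

\begin{lemma}\label{lem:conn}
\begin{enumerate}[(i)]
\item $\Conn_n$ is a Serre subcategory of $\Mod(\bD_n)$.
\item Every $\hbar$-connection is a finitely generated projective $R_n$-module.
\item $\Conn_n$ is stable under $\otimes_{R_n}$ and under $V\mapsto V^\vee=\Hom_{R_n}(V,R_n)$.
\item For $M\in\Conn_n$ and $N\in\Mod(\bD_n)$, there is a functorial isomorphism
\[
\Ext^k_{\bD_n}(M,N)\simeq\Hn^k\DR_n(M^\vee\otimes_{R_n}N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A lattice induces lattices on submodules and quotients. Let $0\to V'\to V\to V''\to0$ be exact, and let $L'$, $L''$ be lattices of $V'$, $V''$. Lift a finite set of $R_n(0)$-generators of $L''$ to elements $e_j\in V$. The finitely many elements $v_ie_j$ lie in $\sum_l R_n(0)e_l+\hbar^{-c}L'$ for some $c$, and this module is a lattice of $V$.

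(ii) A nonzero ideal of $R_n$ contains an element $f\in R_n(0)$ whose reduction modulo $\hbar$ is nonzero. Some derivative $\partial^\alpha f$ is then a unit of $R_n(0)$. So $0$ and $R_n$ are the only ideals stable under the $\partial_i$. Now the action of $\partial_i$ identifies the two base changes of $V$ along $1,\,1+\epsilon\partial_i\colon R_n\to R_n[\epsilon]/(\epsilon^2)$. As Fitting ideals commute with base change, those of $V$ are stable under the $\partial_i$. Each of them is therefore $0$ or $R_n$, and $V$ is projective.

(iii) The $v_i$ act on $R_n(0)$ by derivations. Hence the image of $L\otimes_{R_n(0)}L'$ and the module $\Hom_{R_n(0)}(L,R_n(0))$ are lattices.

(iv) By (ii), the Spencer resolution of $M$, whose terms are finite sums of copies of $\bD_n\otimes_{R_n}M$, is a projective resolution.
\end{proof}

\section{Relative de Rham cohomology}

We regard $\bD_{n-1}$ as the subring of $\bD_n$ in the variables $x_2,\dots,x_n$. It commutes with $\partial_1$. This section is devoted to the following result.

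\begin{theorem}\label{thm:bertini}
Let $n\geq1$ and $V\in\Conn_n$. There are local coordinates on $(\C^n,0)$ for which the kernel and the cokernel of $\partial_1\colon V\to V$ belong to $\Conn_{n-1}$.
\end{theorem}

\subsection{The choice of a projection}\label{sec:good}

A lattice of $V$ is finitely presented over $R_n(0)$. It is therefore the stalk of a coherent $\cO^\hbar_B$-module $\cL$ without $\hbar$-torsion on a polydisc $B$ centered at $0$. After shrinking $B$, the operators $v_i$ act on $\cL$ and satisfy the same relations. Inside $\cL[\hbar^{-1}]$, we set
\[
\cF_k=\sum_{|\alpha|\leq k}\partial^\alpha\cL,\qquad \cF_\infty=\bigcup_k\cF_k,\qquad \cG=\cF_\infty/\hbar\cF_\infty .
\]
These sheaves do not depend on the coordinates. Each $\cF_k$ is a locally finitely generated $\cO_B^\hbar$-submodule of $\hbar^{-k}\cL$, hence is coherent. It is stable under the $v_i$, which commute with $\partial^\alpha$, and $\hbar\cF_{k+1}\subset\cF_k$. The sheaf $\cG$ is an $\cO_B$-module with a flat connection.

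Let $r$ be the rank of $V$. The localization of $R_n(0)$ at the prime ideal $(\hbar)$ is a discrete valuation ring, over which the stalk $(\cF_k)_0$ becomes free of rank $r$. Since $B$ is connected, it follows that
\begin{equation}\label{eq:rank}
\overline{\cF_k}\text{ has generic rank $r$ over $\cO_B$ for every $k$.}
\end{equation}
Both assertions of the next lemma come from this uniform bound.

\begin{lemma}\label{lem:good}
There are an integer $\ell\geq1$ and a closed analytic subset $Z\subsetneq TB=B\times\C^n$ with the following property. If $\partial$ is a holomorphic vector field near $y\in B$ and $(y,\partial(y))\notin Z$, then on a neighborhood of $y$,
\begin{enumerate}[(i)]
\item $\cF_{\ell+1}=\cF_\ell+\partial\cF_\ell$,
\item $\cG$ is $\cO_B$-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k\geq1$, the sheaf $\cP_k=\cF_k/\cF_{k-1}$ is a coherent quotient of $\overline{\cF_k}$. The operators $\partial_i$ induce commuting $\cO_B$-linear maps $\eta_i\colon\cP_k\to\cP_{k+1}$ whose images generate $\cP_{k+1}$. For $a\in\C^n$, we set $\eta_a=\sum a_i\eta_i$.

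By Baire's theorem, there is a point $y_0$ at which all the $\cP_k$ are locally free. The direct sum $P=\bigoplus_{k\geq1}P_k$ of their fibers at $y_0$ is a finitely generated graded $\C[\eta_1,\dots,\eta_n]$-module, and $\dim P_k\leq r$ by \eqref{eq:rank}. Its support is thus contained in finitely many lines through the origin. Choose $a_0$ such that the linear form $\eta_{a_0}$ vanishes identically on none of them. Then $P/\eta_{a_0}P$ is finite dimensional, so $\eta_{a_0}P_\ell=P_{\ell+1}$ for some $\ell\geq1$.

On $B\times\C^n$, the maps $\eta_a$ define a morphism from the pullback of $\cP_\ell$ to that of $\cP_{\ell+1}$. Let $Z_1$ be the support of its cokernel. It is analytic and does not contain $(y_0,a_0)$. If $(y,\partial(y))\notin Z_1$, the map $\cP_\ell\to\cP_{\ell+1}$ induced by $\partial$ is surjective on the fibers at $y$, hence near $y$.

(ii) Let $\cG_k$ be the image of $\cF_k$ in $\cG$. It is the quotient of $\overline{\cF_k}$ by the increasing union of the kernels of the maps $\overline{\cF_k}\to\overline{\cF_j}$, $j\geq k$. So it is coherent, of generic rank at most $r$. Choose $k$ such that $\cG_k$ and $\cG_{k+1}$ have the same generic rank. The support $S$ of $\cG_{k+1}/\cG_k$ is a proper analytic subset of $B$. Outside $S$, the sheaf $\cG_k$ is stable under the $\partial_i$, hence equals $\cG$.

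We take $Z=Z_1\cup(S\times\C^n)$.
\end{proof}

The set $Z$ might contain all the tangent vectors of all the lines through $0$. For this reason, we use a parabola as the first axis.

\begin{lemma}\label{lem:curve}
There are local coordinates on $(\C^n,0)$ such that $(y,\partial_1(y))\notin Z$ for every $y\neq0$ on the $x_1$-axis close to $0$.
\end{lemma}

\begin{proof}
Choose $(y,a)\notin Z$ with $2y\neq a$, so close to $(0,0)$ that
\[
\gamma(s)=s(2y-a)+s^2(a-y)
\]
lies in $B$ for $|s|<2$. We have $(\gamma(1),\gamma'(1))=(y,a)$. Thus the set of $s$ with $(\gamma(s),\gamma'(s))\in Z$ is a proper analytic subset of the disc, and is discrete. Since $\gamma(0)=0$ and $\gamma'(0)\neq0$, there are local coordinates in which $\gamma(s)=(s,0,\dots,0)$.
\end{proof}

\subsection{Finiteness along a disc}

Let $\Delta_\rho$ be the open disc of radius $\rho$ and $B'\subset\C^{n-1}$ a polydisc centered at $0$. We denote by $q_\epsilon\colon\Delta_\epsilon\times B'\to B'$ the projection. We write $[\cM\to\cM']$ for a complex in degrees $0$ and $1$. Unless otherwise stated, its differential is $\partial_1$.

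\begin{definition}
Let $\cS$ be $\cO$ or $\cO^\hbar$ on $\Delta_\rho\times B'$, and let $\cM$ be an $\cS$-module with an action of $\partial_1$ satisfying the Leibniz rule. A \emph{generating filtration} of $\cM$ is a sequence $(\cM_j)_{j\geq0}$ of coherent $\cS$-submodules with union $\cM$ such that $\cM_{j+1}=\cM_j+\partial_1\cM_j$.
\end{definition}

\begin{lemma}\label{lem:stab}
Let $(\cM_j)$ be a generating filtration. On any relatively compact open subset, the inclusion of $[\cM_j\to\cM_{j+1}]$ in $[\cM\to\cM]$ is a quasi-isomorphism for $j\gg0$.
\end{lemma}

\begin{proof}
For $i\geq1$, the operator $\partial_1$ induces an $\cS$-linear epimorphism $\cM_i/\cM_{i-1}\to\cM_{i+1}/\cM_i$. The kernels of the successive composites starting from $\cM_1/\cM_0$ form an increasing sequence of coherent submodules. This sequence is stationary on the given open set, so the epimorphisms are bijective there for $i\gg0$. For $j\gg0$, the quotient complex $[\cM/\cM_j\to\cM/\cM_{j+1}]$ thus has an exhaustive increasing filtration with acyclic graded pieces.
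\end{proof}

\begin{lemma}\label{lem:disc}
Let $\cH$ be an $\cO$-module on $\Delta_\rho\times B'$ with an action of $\partial_1$ and a generating filtration. Suppose that on an open set $\Omega$ containing $(\Delta_\rho\setminus\{0\})\times\{0\}$, the module $\cH$ is coherent and the action of $\partial_1$ is part of a flat connection. Let $0<\epsilon'<\epsilon<\rho$. Then, near $0\in B'$, the complex $\R q_{\epsilon*}[\cH\to\cH]$ has coherent cohomology, and its restriction morphism to $\R q_{\epsilon'*}[\cH\to\cH]$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $0<\delta<\epsilon'$ and consider the following open subsets of $\mathbb P^1\times B'$:
\[
U=\Delta_\epsilon\times B',\qquad U_\infty=\{\delta<|x_1|\leq\infty\}\times B',\qquad T=U\cap U_\infty.
\]
After shrinking $B'$, the set $U$ is relatively compact in the original polydisc and $T$ is relatively compact in $\Omega$. For $j\gg0$, the complex $C=[\cH_j\to\cH_{j+1}]$ is quasi-isomorphic to $[\cH\to\cH]$ on $U$, and $\cH_j=\cH$ on $T$.

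A flat connection on $T$ is determined by its monodromy. So there is an isomorphism $\cH|_T\simeq\cO_T^d$ under which $x_1\partial_1$ acts as $E=x_1\frac{\partial}{\partial x_1}+\Theta$, with $\Theta$ a constant matrix. Multiplying by $x_1$ in degree one, we identify $C|_T$ with the complex $[\cO^d\to\cO^d]$ whose differential is $E$. This last complex is defined on $U_\infty$. By gluing, we extend $C$ to a two-term complex on $\mathbb P^1\times B'$ with coherent terms and an $\cO_{B'}$-linear differential. By Grauert's theorem, its direct image on $B'$ has coherent cohomology.

Over a Stein open subset of $B'$, the cohomology of $C$ on $T$ or on $U_\infty$ is computed by Laurent series in $x_1$. The operator $E$ acts on the coefficient of $x_1^k$ by the matrix $k+\Theta$. For $|k|$ large, this matrix is invertible and its inverse is bounded independently of $k$. Hence the direct images of $C|_T$ and $C|_{U_\infty}$ are computed by finitely many coefficients. They have coherent cohomology, and the first does not change when $\epsilon$ is replaced by $\epsilon'$.

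The Mayer--Vietoris triangle for $\mathbb P^1\times B'=U\cup U_\infty$ now gives the coherence. The one for $U=(\Delta_{\epsilon'}\times B')\cup T$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
We use the coordinates of Lemma \ref{lem:curve} and restrict to a polydisc $\Delta_\rho\times B'$. We take it so small that the open set $\Omega=\{y\,;\,(y,\partial_1(y))\notin Z\}$ contains $(\Delta_\rho\setminus\{0\})\times\{0\}$. With $\ell$ as in Lemma \ref{lem:good}, we set
\[
\cL_j=\sum_{i\leq j}\partial_1^i\cF_\ell,\qquad\cL_\infty=\bigcup_j\cL_j,\qquad\cH=\cL_\infty/\hbar\cL_\infty .
\]
The $\cL_j$ form a generating filtration of $\cL_\infty$ and are stable under the $v_i$. Their images in $\cH$ are coherent, by the argument used for $\cG_k$. So they form a generating filtration of $\cH$.

On $\Omega$, we apply the operators $\partial^\alpha$ with $|\alpha|\leq k-\ell$ to the equality of Lemma \ref{lem:good}\,(i). This gives $\cF_{k+1}=\cF_k+\partial_1\cF_k$ for all $k\geq\ell$. Hence $\cL_\infty=\cF_\infty$ and $\cH=\cG$ on $\Omega$. By Lemma \ref{lem:good}\,(ii), the module $\cH$ satisfies the hypotheses of Lemma \ref{lem:disc}.

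Fix $0<\epsilon_0<\rho$ and shrink $B'$. By Lemma \ref{lem:stab}, there is an integer $j$ such that the inclusion of $\cC=[\cL_j\to\cL_{j+1}]$ in $[\cL_\infty\to\cL_\infty]$ is a quasi-isomorphism on $\Delta_{\epsilon_0}\times B'$. The terms have no $\hbar$-torsion, so $\overline\cC$ is quasi-isomorphic to $[\cH\to\cH]$. By Lemma \ref{lem:disc} and Theorem \ref{thm:KS}, for each $0<\epsilon\leq\epsilon_0$ the complex
\[
\cK_\epsilon=\R q_{\epsilon*}\cC
\]
has $\cO^\hbar_{B'}$-coherent cohomology near $0$. By the second assertion of Lemma \ref{lem:disc}, $\hbar$ acts invertibly on the cone of $\cK_{\epsilon_0}\to\cK_\epsilon$ near $0$. This cone therefore vanishes near $0$, by Nakayama's lemma. It follows that the cohomology of the stalk $\cC_0$ is
\[
\Hn^i(\cC_0)=\varinjlim_{\epsilon\to0}\Hn^i(\cK_\epsilon)_0\simeq\Hn^i(\cK_{\epsilon_0})_0,
\]
which is finitely generated over $R_{n-1}(0)$.

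Finally, $\cC_0$ is a complex of $\bD_{n-1}(0)$-modules and $\cC_0[\hbar^{-1}]=[V\to V]$. The images of $\Hn^0(\cC_0)$ and $\Hn^1(\cC_0)$ are thus lattices of the kernel and the cokernel of $\partial_1$.
\end{proof}

\section{From connections to holonomic modules}

\subsection{Effacing de Rham classes}

\begin{theorem}\label{thm:efface}
Let $M,N\in\Conn_n$ and $k\geq1$. Every class $\xi\in\Ext^k_{\bD_n}(M,N)$ is effaceable in $\Conn_n$.
\end{theorem}

\begin{proof}
The case $k=1$ follows from Lemma \ref{lem:conn}\,(i), so let $k\geq2$. We argue by induction on $n$. The complex $\DR_0$ lies in degrees at most one, so there is nothing to prove for $n=0$. Let $n\geq1$.

(a) Assume that $M=R_n$. Choose coordinates for $N$ by Theorem \ref{thm:bertini}, and let $K^0,K^1\in\Conn_{n-1}$ be the kernel and the cokernel of $\partial_1$ on $N$. For $Q\in\Conn_{n-1}$, set $q^*Q=R_n\otimes_{R_{n-1}}Q$, with $\partial_1$ acting on the first factor. The functor $q^*$ takes values in $\Conn_n$, preserves epimorphisms, and sends $R_{n-1}$ to $R_n$.

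By Lemma \ref{lem:conn}\,(iv), the groups $\Ext^\bullet_{\bD_n}(q^*Q,N)$ are computed by the total complex of
\[
\DR_{n-1}(Q^\vee\otimes_{R_{n-1}}N)\xrightarrow{\ \partial_1\ }\DR_{n-1}(Q^\vee\otimes_{R_{n-1}}N).
\]
As $Q^\vee$ is flat, the kernel and the cokernel of this map are $\DR_{n-1}(Q^\vee\otimes K^0)$ and $\DR_{n-1}(Q^\vee\otimes K^1)$. We obtain an exact sequence, functorial in $Q$,
\begin{equation}\label{eq:leray}
\Ext^k_{\bD_{n-1}}(Q,K^0)\to\Ext^k_{\bD_n}(q^*Q,N)\to\Ext^{k-1}_{\bD_{n-1}}(Q,K^1).
\end{equation}
By induction, there is an epimorphism $Q_1\to R_{n-1}$ in $\Conn_{n-1}$ which effaces the image of $\xi$ in $\Ext^{k-1}_{\bD_{n-1}}(R_{n-1},K^1)$. By \eqref{eq:leray}, the pullback of $\xi$ to $q^*Q_1$ comes from a class $\zeta\in\Ext^k_{\bD_{n-1}}(Q_1,K^0)$. By induction again, an epimorphism $Q_2\to Q_1$ effaces $\zeta$. Then $q^*Q_2\to R_n$ effaces $\xi$.

(b) Let $M$ be arbitrary. Lemma \ref{lem:conn} gives an isomorphism, functorial in $Q\in\Conn_n$,
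\[
\Ext^k_{\bD_n}(Q\otimes M,N)\simeq\Ext^k_{\bD_n}(Q,M^\vee\otimes N).
\]
For $Q=R_n$, it sends $\xi$ to a class $\xi'$. By (a) applied to $M^\vee\otimes N$, some epimorphism $Q\to R_n$ effaces $\xi'$. Then $Q\otimes M\to M$ effaces $\xi$.
\end{proof}

\subsection{Microlocalization of connections}

We now compare $\hbar$-connections with holonomic modules. The arguments are of a standard kind, but we need the comparison at the derived level, so we give them in full.

\begin{lemma}\label{lem:weier}
Let $a\in F$ and let $L$ be a finitely generated $A_a$-module without $\hbar$-torsion. If $\overline L$ is finitely generated over $\cO_0$, then $L$ is finitely generated over $R_n(0)$.
\end{lemma}

\begin{proof}
We may assume that $L\neq0$. Write $L$ as the stalk of a coherent $\cA$-module $\cL$ without $\hbar$-torsion. The sheaves $\cL$ and $\overline\cL$ have the same support $\Lambda$, and $a$ is isolated in $\Lambda\cap F$. So there is a polydisc $B\times P$ centered at $a$ in which $\Lambda$ is finite over $B$ and meets $F$ only at $a$. We restrict to this polydisc. Then $\pi_*\overline\cL$ is coherent, and $(\pi_*\cL)_0=L$. After shrinking $B$, there are sections $s_1,\dots,s_d$ of $\cL$ whose classes generate $\pi_*\overline\cL$.

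An element $s\in L$ is a section of $\cL$ on $B_1\times P$ for some polydisc $B_1\subset B$ centered at $0$. By Cartan's Theorem B and the absence of $\hbar$-torsion,
\[
s=\textstyle\sum_jf_{j,0}s_j+\hbar s',\qquad f_{j,0}\in\cO(B_1),\quad s'\in\cL(B_1\times P).
\]
We repeat this with $s'$, and so on, always on the same open set. We obtain series $f_j=\sum_k\hbar^kf_{j,k}\in R_n(0)$ such that $s-\sum_jf_js_j\in\bigcap_k\hbar^kL$. By \eqref{eq:sep}, $s=\sum_jf_js_j$.
\end{proof}

\begin{proposition}\label{prop:micro}
\begin{enumerate}[(i)]
\item Let $V\in\Conn_n$, and set $V_a=A_a^{loc}\otimes_{\bD_n}V$ for $a\in F$. Then $\Tor_j^{\bD_n}(A_a^{loc},V)=0$ for $j>0$. Only finitely many $V_a$ are nonzero, the map $V\to\bigoplus_aV_a$ is bijective, and $V_0\in\Mod_{\hol,\pi}(A^{loc})$.
\item Let $M\in\Mod_{\hol,\pi}(A^{loc})$. As a $\bD_n$-module, $M$ is an $\hbar$-connection. Moreover $M_a=0$ for $a\neq0$, and the multiplication map $M_0\to M$ is bijective.
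\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $L$ be a lattice of $V$. The $\cO_0[v]$-module $\overline L$ is finite over $\cO_0$, so it is killed by monic polynomials $p_i\in\cO_0[v_i]$. The Weierstrass theorems give $\cO_0[v]/(p_i)_i\simeq\prod_{a\in F}\cO_{X,a}/(p_i)_i$, where only finitely many factors are nonzero. Hence
\begin{equation}\label{eq:dec}
\overline L\simeq\bigoplus_{a\in F}\cO_{X,a}\otimes_{\cO_0[v]}\overline L .
\end{equation}
The ring $\cO_{X,a}$ is flat over $\cO_0[v]$, since it has the same completion as the localization of $\cO_0[v]$ at $a$. As $L$ has no $\hbar$-torsion, we get
\[
\Tor_j^{\bD_n(0)}(\cO_{X,a},L)\simeq\Tor_j^{\cO_0[v]}(\cO_{X,a},\overline L)=0\qquad(j>0).
\]
The $A_a$-modules $\Tor_j^{\bD_n(0)}(A_a,L)$ are finitely generated. The exact sequence $0\to A_a\xrightarrow{\hbar}A_a\to\cO_{X,a}\to0$ shows that $\hbar$ acts bijectively on them for $j>0$, so they vanish. It also shows that $L_a=A_a\otimes_{\bD_n(0)}L$ has no $\hbar$-torsion, and that $\overline{L_a}$ is the summand of index $a$ in \eqref{eq:dec}.

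Thus almost all the $L_a$ vanish, and by Lemma \ref{lem:weier} they are finitely generated over $R_n(0)$. The map $L\to\bigoplus_aL_a$ is a morphism of finitely generated $R_n(0)$-modules without $\hbar$-torsion, and it is bijective modulo $\hbar$. It is therefore bijective. The support of $L_0$ is finite over $\C^n$, so it has dimension at most $n$. It remains to invert $\hbar$.

(ii) Let $L\subset M$ be a finitely generated $A$-submodule with $L[\hbar^{-1}]=M$. By the hypothesis on the support, $\overline L$ is finite over $\cO_0$, and the $v_i$ act nilpotently on $\overline L/(x_1,\dots,x_n)\overline L$. By Lemma \ref{lem:weier}, $L$ is a lattice. In \eqref{eq:dec}, the summands of index $a\neq0$ vanish. By (i), the map $M\to M_0$ is bijective, and the multiplication map is a left inverse of it.
\end{proof}

By adjunction, for $V\in\Conn_n$ and $N\in\Mod(A^{loc})$ we obtain a functorial isomorphism
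\begin{equation}\label{eq:adj}
\Ext^k_{A^{loc}}(V_0,N)\simeq\Ext^k_{\bD_n}(V,N).
\end{equation}

\subsection{The derived equivalence}

\begin{theorem}\label{thm:main}
In both the symplectic and the contact case, the natural functor
\[
\Db(\Mod_\hol(A^{loc}))\longrightarrow\Db_\hol(A^{loc})
\]
is an equivalence. The same holds for the Serre subcategory $\Mod_{\hol,\pi}(A^{loc})$ and the complexes with cohomology in it.
\end{theorem}

\begin{proof}
Let $M,N\in\Mod_{\hol,\pi}(A^{loc})$ and $\xi\in\Ext^k_{A^{loc}}(M,N)$, with $k\geq1$. By Proposition \ref{prop:micro}\,(ii) and \eqref{eq:adj}, $M$ and $N$ are $\hbar$-connections and $\xi$ corresponds to a class in $\Ext^k_{\bD_n}(M,N)$. By Theorem \ref{thm:efface}, this class is effaced by an epimorphism $Q\to M$ in $\Conn_n$. Then $Q_0\to M_0\simeq M$ is an epimorphism in $\Mod_{\hol,\pi}(A^{loc})$, and it effaces $\xi$ by \eqref{eq:adj}.

Now let $M$ and $N$ be arbitrary holonomic modules. The automorphisms of Lemma \ref{lem:generic} preserve $\Mod_\hol(A^{loc})$, so every class of positive degree between $M$ and $N$ is effaceable in this category. Both assertions follow from Lemma \ref{lem:BBD}.
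\end{proof}

\begin{corollary}\label{cor:sheaf}
Let $\cM$ and $\cN$ be holonomic $\chW$-modules on a complex symplectic manifold, or holonomic $\chE$-modules on a complex contact manifold. Then $\mathcal Ext^k(\cM,\cN)$ is the sheaf associated with the presheaf of Yoneda groups
\[
U\longmapsto\Ext^k_{\Mod_\hol(\cA^{loc}|_U)}(\cM|_U,\cN|_U).
\]
\end{corollary}

\begin{proof}
We check that the natural morphism is bijective on stalks. Since $\cM$ is coherent, the stalk of $\mathcal Ext^k(\cM,\cN)$ is the $\Ext$-group of the stalks. The category $\Mod_\hol(A^{loc})$ is the filtered colimit of the categories $\Mod_\hol(\cA^{loc}|_U)$ along exact functors, and Yoneda groups commute with such colimits. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:group}
In the symplectic case, there are an affine group scheme $G_n$ over $\C^{\hbar,loc}$ and an equivalence $\omega$ from $\Mod_{\hol,\pi}(A^{loc})$ to the category $\Rep(G_n)$ of finite dimensional representations, such that for all $k$
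\[
\Ext^k_{A^{loc}}(M,N)\simeq\Hn^k\bigl(G_n,\omega(M)^\vee\otimes\omega(N)\bigr).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:micro} and \eqref{eq:dec}, $\Mod_{\hol,\pi}(A^{loc})$ is equivalent to the category of $\hbar$-connections having a lattice $L$ such that the $u_i$ are nilpotent on $\overline L/(x_1,\dots,x_n)\overline L$. This condition is stable under tensor products. It is equivalent to asking that each $u_i$ satisfy a Weierstrass polynomial over $\cO_0$ on $\overline L$. The reduction of the dual lattice embeds in $\Hom_{\cO_0}(\overline L,\cO_0)$, where $u_i$ acts as minus the transpose. So the condition is also stable under duality.

We thus have a rigid abelian tensor category whose unit $R_n$ has endomorphism ring $\C^{\hbar,loc}$. By Lemma \ref{lem:conn}\,(ii), $\omega(V)=V/(x_1,\dots,x_n)V$ is a fiber functor. Tannaka duality \cite[Theorem 2.11]{DM} provides $G_n$. Yoneda groups in $\Rep(G_n)$ are given by group cohomology, so the formula follows from Theorem \ref{thm:main}.
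\end{proof}

\begin{remark}
Away from the zero section of a cotangent bundle, coherent $\chW$-modules with an $\mathrm F$-action are equivalent to coherent $\chE$-modules on the projectivization \cite[\S6.4]{Pet2}. So the contact case of Theorem \ref{thm:main} also computes the derived category of germs of $\mathrm F$-equivariant holonomic DQ-modules along a free $\C^\times$-orbit $y$: it is $\Db_\hol(\chE_y)$.
\end{remark}

\subsection{An example: a transverse intersection}\label{sec:example}

Consider the symplectic case with $n\geq2$. For $0\leq j\leq n$, set $f_j=\frac12(x_1^2+\dots+x_j^2)$. The $\hbar$-connection $E_j=R_n\,e^{f_j/\hbar}$ is a holonomic module supported on the graph $\Lambda_j$ of $df_j$. The Lagrangians $\Lambda_0$ and $\Lambda_n$ meet only at $0$.

The groups $\Ext^\bullet(E_0,E_n)$ are computed by the complex of differential forms with differential $\hbar d+df_n\wedge$. Modulo $\hbar$, this is the Koszul complex of $x_1,\dots,x_n$. So the only nonzero group is $\Ext^n(E_0,E_n)$. It has dimension one and is generated by the class $\xi$ of $e^{f_n/\hbar}dx_1\wedge\dots\wedge dx_n$.

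By Theorem \ref{thm:codim}\,(i) below, a holonomic module supported on $\Lambda_0\cup\Lambda_n$ is the direct sum of a module supported on $\Lambda_0$ and a module supported on $\Lambda_n$. Hence $\xi$ is not a Yoneda class among such modules, and the analogue of Theorem \ref{thm:main} with fixed support is false. On the other hand, $\Lambda_{j-1}$ and $\Lambda_j$ meet in codimension one, and the closed form $e^{x_j^2/2\hbar}dx_j$ defines a class in $\Ext^1(E_{j-1},E_j)$. Up to sign, $\xi$ is the product of these $n$ classes.

\section{The codimension three theorem and derived categories}

In this section, we combine Theorem \ref{thm:main} with the known extension theorems, which we recall first. In the contact case, ``Lagrangian'' means ``Legendrian''.

\begin{theorem}[{\cite[Theorem 1.2]{KV}, \cite[Theorem 1.5]{Pet1}, \cite[\S7]{Pet2}}]\label{thm:codim}
Let $U\subset X$ be open, $\Lambda\subset U$ a closed Lagrangian analytic subset, $Z\subset\Lambda$ a closed analytic subset, and $j\colon U\setminus Z\to U$ the inclusion.
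\begin{enumerate}[(i)]
\item If $\codim_\Lambda Z\geq2$, then $\cM\to j_*j^{-1}\cM$ is an isomorphism for every holonomic module $\cM$ on $U$ supported in $\Lambda$.
\item Suppose that $\codim_\Lambda Z\geq3$. Let $\cM$ be a holonomic module on $U\setminus Z$, supported in $\Lambda\setminus Z$ and generated by a coherent $\cA$-submodule. Then $\cM$ extends to a holonomic module on $U$ supported in $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\cT$ be the following category. Its objects are the data $(U,\Lambda,Z,\cM)$ of Theorem \ref{thm:codim}\,(ii) with $0\in U$. Its morphisms are given by
\[
\Hom_\cT(\cM_1,\cM_2)=\varinjlim_{U',Z'}\Hom_{\cA^{loc}}(\cM_1|_{U'\setminus Z'},\cM_2|_{U'\setminus Z'}).
\]
Here $U'$ runs through the open neighborhoods of $0$ in $U_1\cap U_2$, and $Z'$ through the closed analytic subsets of $(\Lambda_1\cup\Lambda_2)\cap U'$ which have codimension at least three and contain $(Z_1\cup Z_2)\cap U'$.
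\end{definition}

\begin{theorem}\label{thm:codimderived}
The category $\cT$ is abelian, and there is a natural equivalence
\[
\Db(\cT)\simeq\Db_\hol(A^{loc}).
\]
\end{theorem}

\begin{proof}
Near $0$, a holonomic module is generated by a coherent $\cA$-submodule. Taking $Z=\emptyset$ thus defines a functor $\Mod_\hol(A^{loc})\to\cT$. It is fully faithful by Theorem \ref{thm:codim}\,(i) and essentially surjective by Theorem \ref{thm:codim}\,(ii). The result now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Restricting complexes to the complement of a subset of codimension three does lose information. For $n\geq3$, the modules $E_0$ and $E_n$ of \S\ref{sec:example} have disjoint supports outside such a subset, although $\Ext^n(E_0,E_n)\neq0$. Theorem \ref{thm:codimderived} says that nothing is lost if one restricts the abelian category, with all supports allowed, and derives afterwards.
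\end{remark}

\end{document}
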